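\documentclass[graybox]{svmult}

\usepackage{mathptmx}
\usepackage{helvet}
\usepackage{courier}
\usepackage{type1cm}
\usepackage[bottom]{footmisc}
\usepackage{amsmath,amssymb}

\begin{document}

\title*{Integrals, derivatives and resonant equations for alpha unpredictable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{Akhmet and Tilessov proved that a bounded integral of a real alpha unpredictable function is alpha unpredictable. We determine how far this property extends. The equation $F'=f$ is replaced by a linear autonomous equation $Lu=f$ in a Banach space, where $L$ may contain derivatives, delays and convolutions. If the set of real resonant frequencies of $L$ is empty, or if it is countable and the space does not contain $c_0$, then every bounded uniformly continuous solution inherits alpha unpredictability from $f$. This condition is also necessary for finite-dimensional systems, and for scalar coefficients in any Banach space. In the opposite direction, $L$ preserves alpha unpredictability if and only if it has no resonant frequency. In particular, there is an explicit entire alpha unpredictable function none of whose derivatives is alpha unpredictable. This answers in the negative the problem of the derivative raised by Akhmet and Tilessov.}

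\section{Introduction}

The study of recurrence under integration goes back to the theorem of P. Bohl and H. Bohr, by which a bounded integral of an almost periodic function is almost periodic \cite{Bohr}. Bohr and Neugebauer extended it to linear differential equations with constant coefficients \cite{BN}. M. Kadets showed that it holds in a Banach space precisely when the space does not contain $c_0$ \cite{Kadets}, and B. Basit treated almost automorphic functions and functions on groups \cite{Basit}. The work of L. Loomis \cite{Loomis} and A. Baskakov \cite{Baskakov} placed these results in a theory of equations with countable spectrum. Basit and G\"unzler carried that theory over to Birkhoff recurrent solutions of neutral systems \cite{BG}. For Poisson stable motions, the usual tool is the comparability of B. Shcherbakov \cite{Shch}.

Unpredictable motions were introduced by Akhmet and Fen \cite{AF}. They are Poisson stable motions with an additional divergence property, which produces chaos in the closure of the trajectory \cite{AF,Akhmet}. For the system $u'=Au+f(t)$, unpredictability of the bounded solution is known when $A$ has no eigenvalues on the imaginary axis \cite{AFTZ}. The closest result to ours is the theorem of Akhmet and Tilessov \cite{AT} on the scalar equation $F'=f$, whose only resonant frequency is zero. The same paper names the alpha unpredictability of the derivative as the next problem, and also asks about the structure of convergence and divergence sequences.

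We give criteria for both directions of the relation $Lu=f$, for a wide class of linear autonomous operators. Theorem \ref{T1} describes when alpha unpredictability passes from $f$ to $u$. It contains the integral theorem of \cite{AT}, and it removes every restriction on the characteristic roots of ordinary, retarded and neutral systems. Theorem \ref{T2} describes when the property passes from $u$ to $f$. The two criteria are different, and differentiation satisfies only the first. Here alpha unpredictable functions differ from almost periodic and Poisson stable ones, whose uniformly continuous derivatives stay in the same class.

The main obstacle is that, at a nonzero resonant frequency, a convergence sequence of $f$ need not be a convergence sequence of the solution. We correct the sequence, while keeping its divergence intervals, by the method of included intervals \cite{Akhmet,AT}. If divergence is ignored, the existence of such a correction is a case of the product recurrence of distal points \cite{Fur}. Convergence of the solution is then obtained by adapting the isolated-point argument of \cite{Loomis,Baskakov} and the series argument of \cite{Kadets,Basit}; see also \cite[Lemma 4.3]{BG}. The example for uncountably many resonances uses sets of finite sums in the manner of Furstenberg \cite{Fur}. The example for the derivative is in the spirit of the rigid non-minimal systems of Katznelson and Weiss \cite{KW}; see \cite{GW} for their relation to sensitivity.

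\section{The main result}

Let $X$ and $Y$ be complex Banach spaces. We write $BUC(X)$ for the space of bounded uniformly continuous functions from $\mathbb R$ to $X$, with the supremum norm $\|\cdot\|_\infty$. Put $g^\tau(t)=g(t+\tau)$ and $e_\lambda(t)=e^{i\lambda t}$. Finite sets are regarded as countable. Real systems are treated as complex ones.

\begin{definition}\cite{LZ,AT}\label{D1}
A \textit{convergence sequence} of $f\in BUC(X)$ is a strictly increasing sequence $t_n\to\infty$ such that $f^{t_n}\to f$ uniformly on bounded intervals. A function which has one is \textit{Poisson stable}.
\end{definition}

The shifts of $f$ are equicontinuous, so it is enough to check pointwise convergence.

\begin{definition}\cite{Akhmet,AT}\label{D2}
A function $f\in BUC(X)$ is \textit{alpha unpredictable} if it has a convergence sequence $t_n$ for which
\begin{equation}\label{div}
\|f(t+t_n)-f(t)\|>\varepsilon_0,\qquad t\in[s_n,s_n+\delta],\quad n=1,2,\dots,
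\end{equation}
with some $\varepsilon_0,\delta>0$ and some strictly increasing \textit{divergence sequence} $s_n\to\infty$.
\end{definition}

We study the equation
\begin{equation}\label{eq}
Lu(t)\equiv\sum_{j=0}^m\int_{\mathbb R}K_j(s)\,u^{(j)}(t-s)\,\nu(ds)=f(t).
\end{equation}
Here $\nu$ is a finite positive Borel measure, and the $K_j$ are Bochner $\nu$-integrable functions whose values are bounded operators from $X$ to $Y$. Atoms of $\nu$ give instantaneous terms and discrete delays. The coefficients are called \textit{scalar} if $X=Y$ and all $K_j(s)$ are multiples of the identity. The symbol of $L$ is the continuous function
\[
\Delta(\lambda)=\sum_{j=0}^m(i\lambda)^j\int_{\mathbb R}e^{-i\lambda s}K_j(s)\,\nu(ds),\qquad\lambda\in\mathbb R,
\]
and we assume that it does not vanish identically. The \textit{resonance set} is the closed set
\[
Z=\Big\{\lambda\in\mathbb R:\ \inf_{\|x\|=1}\|\Delta(\lambda)x\|=0\Big\}.
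\]
For square systems it consists of the real zeros of $\det\Delta$. For the equation $F'=f$ we have $\Delta(\lambda)=i\lambda$ and $Z=\{0\}$.

Let $f\in BUC(Y)$. By a \textit{bounded solution} of (\ref{eq}) we always mean a function $u\in BUC(X)$ such that $L(\varphi*u)=\varphi*f$ for every Schwartz function $\varphi$. We then write $Lu=f$. Classical solutions in $BUC(X)$ with bounded continuous derivatives up to order $m$ are of this kind.

The following condition governs the passage from $f$ to $u$.

\medskip
\noindent\textbf{(C)} Either $Z$ is empty, or $Z$ is countable and $X$ has no subspace isomorphic to $c_0$.
\medskip

\begin{theorem}\label{T1}
(a) Suppose that (C) holds and $f$ is alpha unpredictable. Then every bounded solution of (\ref{eq}) is alpha unpredictable. One convergence sequence serves $f$ and all these solutions, and the divergence moments of each solution can be chosen within a bounded distance of divergence moments of $f$.

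(b) Suppose that $X$ and $Y$ are finite-dimensional, or that the coefficients are scalar. If (C) fails, then for some alpha unpredictable $f$ equation (\ref{eq}) has a bounded solution which is not even Poisson stable.
\end{theorem}

\begin{theorem}\label{T2}
The function $Lu$ is alpha unpredictable for every alpha unpredictable $u$ with $Lu\in BUC(Y)$ if and only if $Z$ is empty.
\end{theorem}

We begin with some tools. Put $\hat\varphi(\lambda)=\int e^{-i\lambda t}\varphi(t)\,dt$. For a Schwartz function $\varphi$ and $g\in BUC(X)$,
\begin{equation}\label{ker}
L(\varphi*g)=G_\varphi*g,\qquad G_\varphi(t)=\sum_{j=0}^m\int_{\mathbb R}\varphi^{(j)}(t-s)K_j(s)\,\nu(ds).
\end{equation}
The kernel $G_\varphi$ is integrable, and its Fourier transform is $\hat\varphi\Delta$. Every $g\in BUC(X)$ is a uniform limit of functions $\varphi*g$ with $\hat\varphi$ compactly supported. If $Lu=f$, then $\varphi*f=G_\varphi*u$. Dominated convergence and uniform approximation of $f$ therefore give the following fact.

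\medskip
\noindent\textbf{(S)} If $Lu=f$, then every convergence sequence of $u$ is a convergence sequence of $f$.
\medskip

The spectrum $\operatorname{sp}g$ of a bounded continuous function is the support of its distributional Fourier transform. Thus $\lambda\notin\operatorname{sp}g$ exactly when $\varphi*g=0$ for all $\varphi$ with $\hat\varphi$ supported in some fixed neighbourhood of $\lambda$. We use its standard properties \cite{LZ,Katz}:
\begin{itemize}
\item $\operatorname{sp}g$ is empty only if $g=0$, and $\operatorname{sp}(\varphi*g)\subset\operatorname{sp}g\cap\operatorname{supp}\hat\varphi$;
\item $\varphi*g=g$ if $\hat\varphi=1$ near $\operatorname{sp}g$;
\item if $\operatorname{sp}g\subset[-\sigma,\sigma]$, then $g$ extends to an entire function and satisfies Bernstein's inequality $\|g^{(l)}\|_\infty\le\sigma^l\|g\|_\infty$.
\end{itemize}
The vector-valued statements follow from the scalar ones by applying functionals. In particular, $\operatorname{sp}g\subset\{\lambda\}$ implies $g=e_\lambda x$ for some vector $x$.

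\begin{lemma}\label{L1}
For each $\lambda\in\mathbb R$ there are numbers $\omega_\lambda(\sigma)$, tending to zero as $\sigma\to0$, such that
\begin{equation}\label{freeze}
\|L(e_\lambda g)-e_\lambda\Delta(\lambda)g\|_\infty\le\omega_\lambda(\sigma)\|g\|_\infty\quad\text{if}\quad\operatorname{sp}g\subset[-\sigma,\sigma].
\end{equation}
Each $\lambda\notin Z$ has a neighbourhood $I$ and a constant $C$ such that $\|g\|_\infty\le C\|Lg\|_\infty$ whenever $\operatorname{sp}g\subset I$.
\end{lemma}

\noindent\textit{Proof.} By the Leibniz rule and Bernstein's inequality, the norm of the difference $(e_\lambda g)^{(j)}(t-s)-(i\lambda)^je^{i\lambda(t-s)}g(t)$ is at most
\[
\big[(|\lambda|+\sigma)^j-|\lambda|^j+|\lambda|^j\min(2,\sigma|s|)\big]\,\|g\|_\infty .
\]
Integrate against $\|K_j(s)\|\,\nu(ds)$, sum over $j$, and use dominated convergence. This gives (\ref{freeze}). If $\|\Delta(\lambda)x\|\ge c\|x\|$ with $c>0$, choose $\sigma$ with $\omega_\lambda(\sigma)<c/2$ and apply (\ref{freeze}) to $e_{-\lambda}g$. The second assertion follows with $C=2/c$. $\Box$

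\begin{lemma}\label{L2}
A function $f\in BUC(X)$ is alpha unpredictable if and only if it has a convergence sequence $t_n$ for which $\|f^{t_n}-f\|_\infty$ does not tend to zero.
\end{lemma}

\noindent\textit{Proof.} Necessity is clear. For sufficiency, pass to a subsequence and find $\varepsilon_0>0$ and points $r_n$ with $\|f(r_n+t_n)-f(r_n)\|>2\varepsilon_0$. For fixed $n$, this inequality persists when $r_n$ is replaced by $r_n+t_k$ with $k$ large. Hence it holds along a strictly increasing sequence $s_n\to\infty$, and uniform continuity provides $\delta$. $\Box$

\medskip
The next lemma adjusts a convergence sequence to countably many frequencies at once.

\begin{lemma}\label{L3}
Let $f$ be alpha unpredictable, with data $t_n,s_n,\varepsilon_0,\delta$, and let $\Lambda\subset\mathbb R$ be countable. Then $f$ has a convergence sequence $\tau_n$ such that $e^{i\lambda\tau_n}\to1$ for all $\lambda\in\Lambda$. Moreover, (\ref{div}) holds for $\tau_n$ with the same $\varepsilon_0,\delta$ and a subsequence of $s_n$.
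\end{lemma}

\noindent\textit{Proof.} Let $\Gamma$ be the product of unit circles indexed by $\Lambda$. It is a compact group with an invariant metric $d$. Put $\chi(t)=(e^{i\lambda t})_{\lambda\in\Lambda}$. Let $H$ be the set of those $\gamma\in\Gamma$ for which, given any $\eta,T>0$, there is $r>T$ with
\begin{equation}\label{ret}
d(\chi(r),\gamma)<\eta,\qquad\sup_{|t|\le T}\|f(t+r)-f(t)\|<\eta .
\end{equation}
The set $H$ is closed. Suppose that $r$ satisfies (\ref{ret}) for $(\gamma,\eta,T)$, and that $r'$ satisfies it for $(\gamma',\eta,T+r)$. Then $r+r'$ satisfies it for $(\gamma\gamma',2\eta,T)$. So $H$ is closed under multiplication.

Passing to a subsequence, assume that $t_n>0$ and $\chi(t_n)\to\gamma_0$. Then $\gamma_0\in H$. In a compact group the inverse of an element is a limit of its positive powers, and so $\gamma_0^{-1}\in H$.

Choose $0<\eta_n<1/n$ such that
\[
\eta_n<\min_{s_n\le t\le s_n+\delta}\|f(t+t_n)-f(t)\|-\varepsilon_0 .
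\]
Take an including interval $[-T_n,T_n]$ which contains both $t_n+[-n,n]$ and $t_n+[s_n,s_n+\delta]$. Let $r_n$ satisfy (\ref{ret}) for $(\gamma_0^{-1},\eta_n,T_n)$, and put $\tau_n=t_n+r_n$. By enlarging $T_n$ we can make $\tau_n$ strictly increasing. Then $\chi(\tau_n)\to1$, and
\[
\|f(t+\tau_n)-f(t+t_n)\|<\eta_n,\qquad t\in[-n,n]\cup[s_n,s_n+\delta].
\]
The first interval gives convergence, and the second gives (\ref{div}). $\Box$

\medskip
Let $a$ be Bohr almost periodic, and let $\Lambda$ be the set of its Fourier exponents. Then $a^{\tau_n}\to a$ uniformly on the axis. By Lemmas \ref{L2} and \ref{L3}, \textit{the sum $f+a$ is alpha unpredictable whenever $f$ is, and so is each product $e_\lambda f$.} For periodic $a$, the assertion on the sum is stated in \cite{AFTZ}. The argument there passes to a subsequence of $t_n$, which requires the $t_n$ to accumulate at zero modulo the period.

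\begin{lemma}\label{L4}
Suppose that (C) holds and $Lu=f$. If $t_n$ is a convergence sequence of $f$ and $e^{i\lambda t_n}\to1$ for all $\lambda\in Z$, then $t_n$ is a convergence sequence of $u$.
\end{lemma}

\noindent\textit{Proof.} Let $\tilde X$ be the space of bounded sequences in $X$ modulo null sequences, with the norm $\|[x_n]\|=\limsup\|x_n\|$. Define $\tilde Y$ in the same way. Letting the coefficients act termwise, we get an operator $\tilde L$ of the form (\ref{eq}) between these spaces. A lower bound for $\Delta(\lambda)$ is also a lower bound for the symbol of $\tilde L$. Put
\[
U(t)=[u(t+t_n)-u(t)].
\]
Then $U\in BUC(\tilde X)$, and we must show that $U=0$. The sequence representing $U(t)$ is uniformly continuous in $t$ for the supremum norm, so convolutions can be computed termwise. Hence
\[
\tilde L(\varphi*U)(t)=[\varphi*(f^{t_n}-f)(t)]=0 .
\]
Lemma \ref{L1}, applied to $\tilde L$, gives $\operatorname{sp}U\subset Z$. This finishes the proof if $Z$ is empty.

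Otherwise, suppose that $U\ne0$. The nonempty countable closed set $\operatorname{sp}U$ has an isolated point $\lambda$. Choose $\varphi$ such that $\varphi*U\ne0$ and $\operatorname{supp}\hat\varphi$ meets $\operatorname{sp}U$ only at $\lambda$. Then $\varphi*U=e_\lambda\xi$ with $\xi\ne0$. Consider the bounded function $V=e_{-\lambda}(\varphi*u)$. Since $e^{i\lambda t_n}\to1$, we have $[V(t+t_n)-V(t)]=\xi$ for every $t$. Thus the vectors $x_n=V(t_n)-V(0)$ do not tend to zero, while
\[
V(t+t_n)-V(t)-x_n\to0\quad\text{for every }t.
\]

Choose $c>0$ and, inductively, $n_1<n_2<\dots$ such that $\|x_{n_k}\|\ge c$ and
\[
\|V(t+t_{n_k})-V(t)-x_{n_k}\|<2^{-k}
\]
whenever $t$ is the sum of a subset of $\{t_{n_1},\dots,t_{n_{k-1}}\}$. For each finite set $J$ of indices, telescoping gives
\[
\Big\|\sum_{k\in J}x_{n_k}\Big\|\le\Big\|V\Big(\sum_{k\in J}t_{n_k}\Big)-V(0)\Big\|+1\le2\|V\|_\infty+1 .
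\]
By the Bessaga--Pe\l czy\'nski theorem \cite{BP}, a series with bounded finite subsums converges in any Banach space which does not contain $c_0$. This contradicts $\|x_{n_k}\|\ge c$. $\Box$

\medskip
The last lemma supplies right-hand sides whose convergence sequences are confined to a prescribed set.

\begin{lemma}\label{L5}
Let $\theta\ge0$ be a function on $\mathbb R$. Assume that, for each $\eta>0$, the inequality $\theta<\eta$ holds on arbitrarily long intervals of the positive half-axis. Then there is a smooth function $g:\mathbb R\to X$, bounded together with each derivative, such that $Lg$ is alpha unpredictable and $\theta(\tau_n)\to0$ for every convergence sequence $\tau_n$ of $Lg$.
\end{lemma}

\noindent\textit{Proof.} Since $\Delta\not\equiv0$, there is a smooth compactly supported $\psi:\mathbb R\to X$ with $L\psi\ne0$. After a translation, $L\psi(0)\ne0$. Choose positive numbers $c_k$, with sums $S_k=c_1+\dots+c_k$, such that
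\[
c_{k+1}>3S_k,\qquad\theta(t)<1/k\quad\text{for}\quad|t-c_{k+1}|\le S_k+k .
\]
Let $E$ consist of $0$ and all finite sums of distinct $c_k$. Its points are at least $c_1$ apart. Put
\[
g(t)=\sum_{a\in E}\psi(t-a),\qquad f=Lg .
\]
If $c_1$ is large, the summands have disjoint supports, so the derivatives of $g$ have the same bounds as those of $\psi$. Also $g=\psi$ on $(-\infty,c_1/2]$. As the $K_j$ are integrable, we can take $c_1$ so large that $f(0)\ne0$, whatever the later $c_k$ are.

The sets $E-c_{k+1}$ and $E$ coincide on $(-2S_k,2S_k)$. By dominated convergence, $c_k$ is a convergence sequence of $f$. For the same reason, $f(r_n)\to0$ whenever $\operatorname{dist}(r_n,E)\to\infty$. Since $\operatorname{dist}(2c_{k+1},E)\ge2S_k$, we obtain
\[
f(2c_k)-f(c_k)\to-f(0)\ne0 .
\]
So $f$ is alpha unpredictable by Lemma \ref{L2}.

If $\tau_n$ is any convergence sequence of $f$, then $f(\tau_n)\to f(0)\ne0$, and so $\operatorname{dist}(\tau_n,E)$ is bounded. Consequently, for large $n$ we have $|\tau_n-c_{k+1}|\le S_k+k$ with some $k=k(n)\to\infty$. Hence $\theta(\tau_n)\to0$. $\Box$

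\medskip
\noindent\textit{Proof of Theorem \ref{T1}.} (a) Apply Lemma \ref{L3} with $\Lambda=Z$, and denote the resulting sequences by $\tau_n$ and $s_n$. We may assume that $s_{n+1}-s_n\to\infty$. By Lemma \ref{L4}, $\tau_n$ is a convergence sequence of every bounded solution $u$.

Choose $\varphi$ with $\|\varphi*f-f\|_\infty<\varepsilon_0/4$. By (\ref{ker}) and (\ref{div}),
\[
\|G_\varphi*(u^{\tau_n}-u)(s_n)\|=\|\varphi*(f^{\tau_n}-f)(s_n)\|>\varepsilon_0/2 .
\]
Put $\kappa=\int\|G_\varphi(s)\|\,ds$, and choose $\ell$ such that $2\|u\|_\infty\int_{|s|>\ell}\|G_\varphi(s)\|\,ds<\varepsilon_0/4$. Then there are points $s_n'$ with
\[
|s_n'-s_n|\le\ell,\qquad\|u(s_n'+\tau_n)-u(s_n')\|>\frac{\varepsilon_0}{4\kappa}.
\]
By uniform continuity, $\|u(t+\tau_n)-u(t)\|>\varepsilon_0/(8\kappa)$ on $[s_n',s_n'+\delta']$, with $\delta'>0$ independent of $n$. The sequence $s_n'$ is strictly increasing from some index on. This proves (a).

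\smallskip
(b) Condition (C) can fail in two ways.

$(i)$ \textit{The set $Z$ is uncountable.} Being closed, it then carries a compactly supported probability measure $\rho$ without atoms. In the finite-dimensional case, fix inner products and let
\[
\Pi(\lambda)=\lim_{N\to\infty}\big(I+N\Delta(\lambda)^*\Delta(\lambda)\big)^{-1}
\]
be the orthogonal projection onto $\ker\Delta(\lambda)$. It is a Borel function of $\lambda$, and its trace is at least one on $Z$. For scalar coefficients put $\Pi(\lambda)=I$ on $Z$. In both cases $\int\Pi\,d\rho\ne0$. So there is $x\in X$ for which
\[
h(t)=\int e^{i\lambda t}\,\Pi(\lambda)x\,\rho(d\lambda)
\]
satisfies $h(0)\ne0$. The function $h$ and its derivatives are bounded, and $Lh=0$.

The range of $h$ lies in a finite-dimensional space, and each coordinate is the Fourier transform of a measure without atoms. Wiener's lemma \cite{Katz} gives $T^{-1}\int_0^T\|h(t)\|^2dt\to0$ as $T\to\infty$. It follows that $\theta=\|h\|$ satisfies the hypothesis of Lemma \ref{L5}. Indeed, if for some $\eta>0$ every interval of a fixed length in the positive half-axis contained a point with $\|h\|\ge\eta$, uniform continuity would keep these means away from zero.

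Take $g$ from Lemma \ref{L5}, and put $u=g+Nh$ with $N\|h(0)\|>2\|g\|_\infty$. Then $Lu=Lg$ is alpha unpredictable. If $u$ had a convergence sequence $\tau_n$, then (S) and Lemma \ref{L5} would give $h(\tau_n)\to0$. This would imply
\[
\|g\|_\infty<\|u(0)\|=\lim\|u(\tau_n)\|\le\|g\|_\infty ,
\]
which is impossible.

$(ii)$ \textit{The set $Z$ contains a point $\lambda$, and $X$ contains $c_0$.} The coefficients are then scalar, so it suffices to work in $c_0$. We modify the classical example for almost periodic functions \cite{LZ}. Let $g$ be a scalar function given by Lemma \ref{L5} with $\theta=0$. Put
\[
u=(g,u_1,u_2,\dots),\qquad u_n(t)=e^{i\lambda t}\big(1-e^{it/2^n}\big).
\]
This is a smooth $c_0$-valued function, bounded together with each derivative. We have
\[
Lu_n=-\Delta(\lambda+2^{-n})\,e_{\lambda+2^{-n}},\qquad\Delta(\lambda+2^{-n})\to0 .
\]
Hence $Lu$ is the sum of $(Lg,0,0,\dots)$ and an almost periodic function, and it is alpha unpredictable by the remark after Lemma \ref{L3}. On the other hand, $u_n(0)=0$ for all $n$, and each $t\ge1$ satisfies $1/2\le t/2^n<1$ for some $n\ge1$. Therefore $\|u(t)-u(0)\|\ge2\sin(1/4)$ for all $t\ge1$, and $u$ is not Poisson stable. $\Box$

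\medskip
\noindent\textit{Proof of Theorem \ref{T2}.} Suppose first that $Z$ is empty. Let $u$ be alpha unpredictable, with the sequence $t_n$ of Definition \ref{D2}, and let $Lu=f$. By (S), $t_n$ is a convergence sequence of $f$. Assume that $\|f^{t_n}-f\|_\infty\to0$. If $\hat\varphi$ has compact support, a partition of unity writes $\varphi$ as a finite sum of functions $\varphi_l$, with each $\hat\varphi_l$ supported in one of the neighbourhoods of Lemma \ref{L1}. Then
\[
\|\varphi*(u^{t_n}-u)\|_\infty\le\sum_lC_l\,\|\varphi_l*(f^{t_n}-f)\|_\infty\to0 .
\]
Since $u$ is a uniform limit of such functions $\varphi*u$, we get $\|u^{t_n}-u\|_\infty\to0$, contrary to (\ref{div}). By Lemma \ref{L2}, $f$ is alpha unpredictable.

Now let $\lambda\in Z$, and choose unit vectors $v_k$ with $\Delta(\lambda)v_k\to0$. We construct an alpha unpredictable $u$ for which $Lu$ is not alpha unpredictable.

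\smallskip
\textit{Construction.} For $k\ge1$ put $q_k=(2k)!$, $p_k=(2k+1)!$ and
\[
a_k(t)=\cos\frac{2\pi t}{q_k}\,\sin^2\frac{\pi t}{p_k},\qquad b_k(t)=\cos^2\frac{\pi t}{p_k}.
\]
For $k\ge0$ put $B_k=\prod_{j>k}b_j$. Then
\begin{equation}\label{B}
0\le1-B_k(t)\le\pi^2t^2\sum_{j>k}p_j^{-2}\le20\,t^2/p_{k+1}^2 .
\end{equation}
Since $|a_k|\le1-b_k$, we have $|a_k|B_k\le B_k-B_{k-1}$. So the series
\[
W=\sum_{j\ge1}a_jB_jv_j,\qquad R_k=\sum_{j>k}a_jB_jv_j
\]
converge uniformly on bounded intervals, and
\begin{equation}\label{R}
\|R_k(t)\|\le\sum_{j>k}|a_j(t)|B_j(t)\le1-B_k(t)\le1 .
\end{equation}
Both $R_k$ and $B_k$ are bounded, locally uniform limits of trigonometric polynomials with frequencies in $[-\sigma_k,\sigma_k]$, where
\[
\sigma_k=\frac{2\pi}{q_{k+1}}+\sum_{j>k}\frac{2\pi}{p_j}\to0 .
\]
Their spectra lie in the same interval. In particular, $W=R_0$ is entire, and each of its derivatives is bounded on the real axis.

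Define $P_0=0$ and $P_k=b_kP_{k-1}+a_kv_k$. By induction, $P_k$ is a trigonometric polynomial of period $p_k$, $\|P_k\|_\infty\le1$, and $W=P_kB_k+R_k$. From (\ref{B}) and (\ref{R}),
\begin{equation}\label{W}
\|W(t)-P_k(t)\|\le2(1-B_k(t))\le40\,t^2/p_{k+1}^2 .
\end{equation}
We take $u=e_\lambda W$.

\smallskip
\textit{The function $u$ is alpha unpredictable.} For $k\ge2$ put $t_k=q_k/2=kp_{k-1}$. This is a period of $P_{k-1}$, and $t_k/p_k=1/(4k+2)\to0$. Applying (\ref{W}) with index $k-1$ at the points $t$ and $t+t_k$, we see that $W(t+t_k)\to W(t)$ for every $t$.

Next put $s_k=p_k/2=(2k+1)t_k$. Direct substitution gives $b_k(s_k)=0$ and $a_k(s_k)=-1$, while
\[
b_k(s_k+t_k)=\sin^2\frac{\pi}{4k+2}\to0,\qquad a_k(s_k+t_k)=1-b_k(s_k+t_k)\to1 .
\]
Thus $P_k(s_k)=-v_k$ and $P_k(s_k+t_k)-v_k\to0$. Both points lie in $[0,p_k]$, where $W-P_k$ tends to zero uniformly by (\ref{W}). Hence
\[
\|W(s_k+t_k)-W(s_k)\|\to2 .
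\]
By Lemma \ref{L2}, $W$ is alpha unpredictable. By the remark after Lemma \ref{L3}, so is $u$.

\smallskip
\textit{The function $f=Lu$ is not alpha unpredictable.} It belongs to $BUC(Y)$, since the derivatives of $u$ are bounded. Put $H_k=e_\lambda P_kB_k$. By (\ref{freeze}) and (\ref{R}),
\begin{equation}\label{tail}
\|f-LH_k\|_\infty=\|L(e_\lambda R_k)\|_\infty\le\sup_{j>k}\|\Delta(\lambda)v_j\|+\omega_\lambda(\sigma_k)\to0 .
\end{equation}
The spectrum of $H_k$ is compact. So, by (\ref{ker}), $LH_k$ is the convolution of $H_k$ with an integrable kernel.

Suppose that $f$ is alpha unpredictable. Apply Lemma \ref{L3} with $\Lambda=\{\lambda\}\cup\{2\pi/p_j:j\ge1\}$. We obtain a convergence sequence $\tau_n$ of $f$ such that $\|f^{\tau_n}-f\|_\infty>\varepsilon_0$ for all $n$. Along this sequence, the shifts of each of the functions $e_\lambda$, $b_j$, $P_k$ converge to that function uniformly on the axis. Passing to a subsequence, assume that $B_0(\tau_n)\to\beta$. As $b_j(\tau_n)\to1$, we have $B_N(\tau_n)\to\beta$ for every $N$.

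Fix $k$ and $t$. For $N>k$, write
\[
B_k(t+\tau_n)=B_N(t+\tau_n)\prod_{k<j\le N}b_j(t+\tau_n).
\]
Bernstein's inequality gives $|B_N(t+\tau_n)-B_N(\tau_n)|\le\sigma_N|t|$. Letting first $n\to\infty$ and then $N\to\infty$, we find that $B_k(t+\tau_n)\to\beta B_k(t)$. Hence $H_k^{\tau_n}\to\beta H_k$ pointwise and boundedly, and so $(LH_k)^{\tau_n}\to\beta LH_k$ pointwise. By (\ref{tail}), $f^{\tau_n}\to\beta f$ pointwise. But $f^{\tau_n}\to f$ and $f\ne0$. Therefore $\beta=1$.

Each $b_j(t)=\frac12+\frac12\cos(2\pi t/p_j)$ is the Fourier transform of a probability measure. The same is then true of $B_k$, and the Cauchy--Schwarz inequality gives
\[
\|B_k^{\tau_n}-B_k\|_\infty^2\le2\big(1-B_k(\tau_n)\big)\to0 .
\]
Thus $H_k^{\tau_n}\to H_k$ uniformly on the axis, and so $(LH_k)^{\tau_n}\to LH_k$ uniformly, for each $k$. Now (\ref{tail}) yields $\|f^{\tau_n}-f\|_\infty\to0$, which contradicts the choice of $\tau_n$. $\Box$

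\medskip
We turn to consequences. The case $X=\mathbb C$ of the first one contains the theorem of \cite{AT}.

\begin{corollary}
Every bounded integral of an $X$-valued alpha unpredictable function is alpha unpredictable if and only if $X$ does not contain $c_0$.
\end{corollary}

\noindent\textit{Proof.} A bounded integral of a bounded function is Lipschitz. Apply Theorem \ref{T1} to $L=d/dt$, and note that adding a constant does not affect Poisson stability. $\Box$

\begin{corollary}\label{C2}
Let $A_j,D_j$ be arbitrary constant $d\times d$ matrices, let $r_j>0$, and let $f$ be alpha unpredictable. Then every bounded uniformly continuous solution of
\[
\frac{d}{dt}\Big(u(t)+\sum_{j=1}^lD_ju(t-r_j)\Big)=A_0u(t)+\sum_{j=1}^lA_ju(t-r_j)+f(t)
\]
is alpha unpredictable. If all $D_j$ vanish, boundedness alone suffices. If such solutions exist, their common convergence sequences are exactly the convergence sequences $t_n$ of $f$ for which $e^{i\lambda t_n}\to1$ at every $\lambda\in Z$.
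\end{corollary}

\noindent\textit{Proof.} The function $\det\Delta$ is entire. It is not identically zero, because $\Delta(-iy)/y\to I$ as $y\to+\infty$. So $Z$ is countable, and Theorem \ref{T1} applies. If all $D_j$ vanish, a bounded solution has a bounded derivative and is uniformly continuous.

The condition on $t_n$ is sufficient by Lemma \ref{L4}. It is necessary by (S) and the fact that $u+e_\lambda x$ is a solution together with $u$ whenever $\Delta(\lambda)x=0$. $\Box$

\begin{corollary}
Let $A$ be a closed operator in a space $X$ which does not contain $c_0$, and let the spectrum of $A$ meet the imaginary axis in a countable set. Let $f$ be alpha unpredictable with relatively compact range. Then every bounded uniformly continuous mild solution of $u'=Au+f$ is alpha unpredictable.
\end{corollary}

\noindent\textit{Proof.} A mild solution satisfies $u(b)-u(a)=A\int_a^bu+\int_a^bf$ for all $a<b$. Fix a resolvent $Q=(\mu-A)^{-1}$. Then $(Qu)'-AQu=Qf$, which is an equation of the form (\ref{eq}) with the bounded coefficients $Q$ and $-AQ$. Its symbol $(i\lambda-A)Q$ is invertible when $i\lambda$ is in the resolvent set of $A$, so (C) holds. The operator $Q$ is injective, so its restriction to the compact closure of the range of $f$ has a uniformly continuous inverse. By Lemma \ref{L2}, $Qf$ is alpha unpredictable. Now apply Theorem \ref{T1}. $\Box$

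\medskip
The final corollary settles the problem of the derivative. Call $u$ \textit{Birkhoff recurrent} if, for all $\varepsilon,T>0$, the numbers $\tau$ with $\sup_{|t|\le T}\|u(t+\tau)-u(t)\|<\varepsilon$ form a relatively dense set.

\begin{corollary}\label{C4}
(a) The real function
\[
w(t)=\sum_{k=1}^\infty\cos\frac{2\pi t}{(2k)!}\;\sin^2\frac{\pi t}{(2k+1)!}\;\prod_{j>k}\cos^2\frac{\pi t}{(2j+1)!}
\]
is entire and alpha unpredictable. Each derivative $w^{(r)}$, $r\ge1$, is bounded, uniformly continuous and Poisson stable, but is not alpha unpredictable.

(b) Suppose that $X$ does not contain $c_0$. If $u$ is alpha unpredictable and Birkhoff recurrent, and $u'$ is uniformly continuous, then $u'$ is alpha unpredictable.
\end{corollary}

\noindent\textit{Proof.} (a) Use the construction of Theorem \ref{T2} with $L=d^r/dt^r$, $\lambda=0$ and $v_k=1$. It gives the same function $w$ for every $r$. Poisson stability of the derivatives follows from (S).

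(b) The argument is the dichotomy of Auslander and Yorke \cite{AY} combined with the theorem of Kadets. The function $u'$ is a uniform limit of difference quotients of $u$, so it is bounded and Birkhoff recurrent. Suppose that it is not alpha unpredictable. By Lemma \ref{L2}, for each $\varepsilon>0$ there is $T$ such that
\[
\tau>T,\quad\sup_{|t|\le T}\|u'(t+\tau)-u'(t)\|<1/T\quad\Longrightarrow\quad\|(u')^\tau-u'\|_\infty\le\varepsilon .
\]
These numbers $\tau$ and their negatives form a relatively dense set. So $u'$ is almost periodic, and by \cite{Kadets} its bounded integral $u$ is almost periodic as well. The shifts of an almost periodic function are relatively compact in $BUC(X)$, and hence converge uniformly along every convergence sequence. This contradicts (\ref{div}). $\Box$

\section{Discussion}

For finite-dimensional equations $Lu=f$, Theorems \ref{T1} and \ref{T2} give a complete classification. The table shows whether alpha unpredictability always passes in the indicated direction.

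\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline
Resonance set & From $f$ to $u$ & From $u$ to $f$\\
\hline
empty & yes & yes\\
nonempty and countable & yes & no\\
uncountable & no & no\\
\hline
\end{tabular}
\end{center}

\noindent Hyperbolic systems belong to the first row, and the integral belongs to the second. The third row already occurs for scalar convolution equations whose kernel has a Fourier transform vanishing on an interval.

Corollary \ref{C4} shows that integration can create alpha unpredictability as well as preserve it. The function $w'$ is not alpha unpredictable, while its bounded integral is. The divergence of $w$ is carried by oscillations which keep their amplitude but become arbitrarily slow, so differentiation suppresses them. Part (b) of the corollary shows that this cannot happen for a Birkhoff recurrent scalar function.

Lemma \ref{L3} and Corollary \ref{C2} describe the structure of the sequences involved. Compatibility of a convergence sequence with countably many prescribed periods can always be arranged, without changing the amplitude or the length of the divergence intervals. It therefore need not be assumed when an almost periodic component is added to an alpha unpredictable function.

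Two limits of the results should be noted. For operator coefficients in infinite-dimensional spaces, Theorem \ref{T2} is a full criterion, but we have proved only the sufficiency of (C) in Theorem \ref{T1}. Also, uniform continuity of the solution is a hypothesis for the general equation, although it is automatic for integrals and for ordinary and retarded systems. An exact condition for operator coefficients, and the corresponding criteria for functions on groups, are natural next questions.

\end{document}
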